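# A short proof of Janson's theorem on the probability that a random multigraph is simple

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janson found an asymptotic formula for the probability that the configuration model is simple, with no assumption on the maximum degree. He deduced that this probability stays away from 0 if and only if $\sum d_i^2=O(\sum d_i)$. We give an elementary, self-contained proof of about two pages. Janson's formula is the value of an explicit power series, and the exact probability is the same series with powers replaced by normalised falling factorials. We compare the two term by term. When $\sum d_i^2=O(\sum d_i)$, this also gives an error term of optimal order.

## 1. Introduction

Let $d=(d_1,\dots,d_n)$ be non-negative integers with even sum $M>0$. Give vertex $i$ a set of $d_i$ half-edges, and choose one of the $(M-1)!!$ pairings of all half-edges uniformly at random. This produces a random multigraph $G^*$ with $M/2$ edges, the configuration model of Bollobás [3]. Let $p$ be the probability that $G^*$ is simple. Put

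$$
y_i=\sqrt{\frac{d_i(d_i-1)}{M}},\qquad \nu=\|y\|^2=\frac{\sum_i d_i^2}{M}-1,
$$

where $\|\cdot\|$ is the Euclidean norm, and define

$$
F(x)=\prod_i e^{-x_i^2/2}\prod_{i<j}(1+x_ix_j)\,e^{-x_ix_j}.
$$

**Theorem 1.**

**(a)** *For every $B\ge1$ there is a constant $C(B)$ such that $|p-F(y)|\le C(B)M^{-1/2}$ whenever $\|y\|\le B$.*

**(b)** *As $M\to\infty$, we have $p=F(y)+o(1)$, uniformly over all degree sequences.*

**(c)** *Along any sequence of degree sequences with $M\to\infty$,*

$$
\liminf p>0\iff \sum_i d_i^2=O(M),\qquad\quad p\to0\iff \frac1M\sum_i d_i^2\to\infty .
$$

Parts (b) and (c) are the two main results of Janson [7], Theorems 1.4 and 1.1 respectively. In his notation, $M=2N$ and $y_iy_j=\lambda_{ij}$.

### Previous proofs

Under restrictions on the maximum degree, the formula goes back to Bender and Canfield [2], Bollobás [3], McKay [10], and McKay and Wormald [12]. Angel, van der Hofstad and Holmgren [1] gave a proof by Stein's method, with error bounds, which needs $\max d_i=o(\sqrt M)$.

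The difficulty in the general case comes from vertices of degree of order $\sqrt M$. When they are present, the number of loops and pairs of parallel edges need not be asymptotically Poisson. I know of three proofs that handle them.

1. Janson's original proof [7] uses switchings, a case analysis and an induction to show that the indicators of loops and multiple edges are almost independent. It then applies the method of moments.
2. Janson's second proof [8], the simplest I know of, compares all moments of the number of loops and parallel pairs with those in an independent Poisson model. It passes through several intermediate models and needs a Carleman criterion for non-negative variables. Janson describes it as conceptually simpler than the first, but "not much shorter".
3. Gao and Wormald [6] use refined switchings to estimate $p$ up to a factor $1+o(1)$ in the larger range $\nu=o(M^{1/8})$. For bounded $\nu$, their Theorem 1 has an asymptotically equivalent main term and error $O(M^{-1/4})$.

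### What is new

The main contribution is the proof in Section 2. It consists of one exact identity, one termwise inequality, and Chebyshev's inequality for large $\nu$. It uses no switchings, couplings, method of moments or classification of subgraphs, and it quotes no earlier result. Vertices of large and small degree are treated alike.

The proof also gives the rate $M^{-1/2}$ in (a), where [7, 8] give $o(1)$. Section 3 shows that this rate is optimal, and that it holds for the joint law of all loops and multiple edges. We do not recover the relative estimates of [6] for unbounded $\nu$.

Several ingredients have precedents. The generating function $\prod_{i<j}(1+x_ix_j)$ is classical; see, for example, [11]. Kawamoto [9] derived the Bender–Canfield estimate heuristically by truncating its logarithm. Related exact formulas for regular and degree-constrained graphs appear in [4, 5], and inclusion–exclusion over loops and double edges in generating function form appears in [13]. The parameters $y_iy_j$ and the interpretation of $F(y)$ as a Poisson probability are Janson's. His moment estimates, like our Lemma 2, exploit the fact that a union of loops and multiple edges has no vertex of degree 1.

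## 2. Proof of Theorem 1

For $a\in\mathbb Z_{\ge0}^n$, write $|a|=\sum a_i$, $a!=\prod a_i!$ and $x^a=\prod x_i^{a_i}$. Write $(r)_m=r(r-1)\cdots(r-m+1)$. We use the conventions $0^0=1$ and $(-1)!!=1$. Call $a$ **admissible** if $|a|$ is even and no $a_i$ equals 1.

### Step 1. The power series of $F$

Write $F(x)=\sum_a c_ax^a$. The series

$$
(1+t)e^{-t}=1+\sum_{m\ge2}(-1)^{m-1}\frac{m-1}{m!}\,t^m \tag{1}
$$

has no linear term. Hence $c_a=0$ unless $a$ is admissible.

For $t\ge0$, the absolute values of the terms in (1) sum to at most $1+t^2e^t$. So if $x\ge0$ and $\|x\|\le R$, then

$$
\sum_a|c_a|\,x^a\le\prod_i e^{x_i^2/2}\prod_{i<j}\bigl(1+x_i^2x_j^2e^{R^2}\bigr)\le\exp\bigl(R^2+R^4e^{R^2}\bigr). \tag{2}
$$

This bound does not depend on $n$.

### Step 2. An exact formula

The number of simple graphs with degrees $d$ is the coefficient of $x^d$ in

$$
\prod_{i<j}(1+x_ix_j)=F(x)\,e^{s^2/2},\qquad s=x_1+\dots+x_n .
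$$

Each such graph arises from exactly $d!$ pairings. By the multinomial theorem, $[x^b]\,e^{s^2/2}=(|b|-1)!!/b!$ when $|b|$ is even. Taking $b=d-a$ gives

$$
p=\frac{d!}{(M-1)!!}\,[x^d]\,F(x)e^{s^2/2}=\sum_a c_aw_a, \tag{3}
$$

where, for even $|a|$,

$$
w_a=\frac{\prod_i(d_i)_{a_i}}{(M-1)(M-3)\cdots(M-|a|+1)}\quad\text{if }|a|\le M,
$$

and $w_a=0$ if $|a|>M$. We now compare (3) with $F(y)=\sum_a c_ay^a$.

### Step 3. Termwise comparison

**Lemma 2.** *Let $B\ge1$ and $\|y\|\le B$. Let $\gamma_a\ge0$ be numbers indexed by the admissible $a$. Suppose that $\sum_a\gamma_ax^a\le K$ for all $x\ge0$ with $\|x\|\le6B$. Then*

$$
\sum_a\gamma_a\,|w_a-y^a|\le \frac{2B^2K}{\sqrt M}.
$$

*Proof.* Let $y^{[i]}$ be the vector $y$ with its $i$th coordinate replaced by $2B$. We claim that for every admissible $a$,

$$
|w_a-y^a|\le\frac{(6y)^a}{M}+\frac1{\sqrt M}\sum_i y_i^2\,\bigl(y^{[i]}\bigr)^a. \tag{4}
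$$

The vectors $6y$ and $y^{[i]}$ have norm at most $6B$. So multiplying (4) by $\gamma_a$ and summing gives at most $K/M+B^2K/\sqrt M$, which proves the lemma.

It remains to prove (4). If $y^a=0$, then $d_i\le1$ and $a_i\ge2$ for some $i$, so $w_a=0$ too. Assume therefore that $y^a>0$. Put $|a|=2k$ and

$$
u=M^{-k}\prod_i(d_i)_{a_i}.
$$

We compare both $y^a$ and $w_a$ with $u$. Each time we use the inequality $1-\prod\theta_j\le\sum(1-\theta_j)$ for $\theta_j\in[0,1]$.

*Comparing $y^a$ with $u$.* We have $(r)_m=(r(r-1))^{m/2}$ for $m=0$ and $m=2$, and no $a_i$ equals 1. Hence

$$
u=y^a\prod_{i:\,a_i\ge3}\theta_i,\qquad \theta_i=\frac{(d_i)_{a_i}}{(d_i(d_i-1))^{a_i/2}}\in[0,1].
$$

Now $\theta_i\ge(d_i)_{a_i}/d_i^{a_i}$, which is the probability that $a_i$ independent uniform draws from $d_i$ objects are distinct. So $1-\theta_i\le\binom{a_i}{2}/d_i\le 2^{a_i}/d_i$. Since $y_i/d_i\le M^{-1/2}$ and $y_i\le B$, for $a_i\ge3$ we get

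$$
(1-\theta_i)\,y_i^{a_i}\le 2^{a_i}\,\frac{y_i}{d_i}\,y_i^2\,y_i^{a_i-3}\le\frac{y_i^2\,(2B)^{a_i}}{\sqrt M}.
$$

Therefore

$$
0\le y^a-u\le\sum_{i:\,a_i\ge3}(1-\theta_i)\,y^a\le\frac1{\sqrt M}\sum_i y_i^2\,\bigl(y^{[i]}\bigr)^a. \tag{5}
$$

*Comparing $w_a$ with $u$.* If $k=0$ or $2k>M$, then $w_a=u$. Otherwise $w_a=u/q$, where

$$
q=\prod_{j=1}^k\Bigl(1-\frac{2j-1}{M}\Bigr).
$$

We have $0\le1-q\le k^2/M$. Replacing $M$ by $2k$ can only decrease $q$, so

$$
q\ge\frac{(2k-1)!!}{(2k)^k}\ge\frac{k!}{(2k)^k}\ge e^{-2k}.
$$

Using $u\le y^a$, $k\le2^k$ and $2e<6$, we obtain

$$
0\le w_a-u=\frac{1-q}{q}\,u\le\frac{k^2e^{2k}}{M}\,y^a\le\frac{(6y)^a}{M}. \tag{6}
$$

Together, (5) and (6) give (4). ∎

By (2), Lemma 2 applies to $\gamma_a=|c_a|$ with $K$ depending only on $B$. By (3),

$$
|p-F(y)|\le\sum_a|c_a|\,|w_a-y^a|\le \frac{2B^2K}{\sqrt M}.
$$

This proves **(a)**.

### Step 4. Large $\nu$, and conclusion

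For $t\ge0$ we have $e^{-t^2/2}\le(1+t)e^{-t}\le1$. Hence

$$
e^{-\nu/2-\nu^2/4}\le F(y)\le e^{-\nu/2}. \tag{7}
$$

Suppose that $M\ge4$ and $\nu>0$, and let $L$ be the number of loops in $G^*$. There are $Q=\sum_i\binom{d_i}2=\nu M/2$ pairs of half-edges that would form a loop. Each occurs with probability $1/(M-1)$. Two distinct such pairs occur together with probability $1/((M-1)(M-3))$ if they are disjoint, and with probability 0 otherwise. Thus

$$
\mathbb EL=\frac{Q}{M-1}\ge\frac\nu2,\qquad \mathbb E[L(L-1)]\le\frac{M-1}{M-3}\,(\mathbb EL)^2 .
$$

By Chebyshev's inequality,

$$
p\le\mathbb P(L=0)\le\frac{\operatorname{Var}L}{(\mathbb EL)^2}\le\frac2\nu+\frac2{M-3}. \tag{8}
$$

Fix $B\ge1$. If $\nu>B^2$, then by (7) and (8) both $p$ and $F(y)$ lie between $0$ and $2/B^2+2/(M-3)$. If $\nu\le B^2$, then (a) applies. So for every degree sequence with $M\ge4$,

$$
|p-F(y)|\le\frac{C(B)}{\sqrt M}+\frac2{B^2}+\frac2{M-3}.
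$$

Letting $M\to\infty$ and then $B\to\infty$ proves **(b)**.

By (7), $\liminf F(y)>0$ if and only if $\nu$ is bounded, and $F(y)\to0$ if and only if $\nu\to\infty$. So (b) implies **(c)**. This completes the proof of Theorem 1. ∎

## 3. Complements

Nothing in this section is needed for Theorem 1.

### 3.1. The other form of the formula

With $\lambda_{ij}=y_iy_j$, the identity $2\sum_{i<j}\lambda_{ij}^2=\nu^2-\sum_i y_i^4$ gives

$$
\log F(y)=-\frac\nu2-\frac{\nu^2}4+\frac14\sum_i y_i^4+\sum_{i<j}\Bigl(\log(1+\lambda_{ij})-\lambda_{ij}+\tfrac12\lambda_{ij}^2\Bigr).
$$

This is the second expression in [7, Theorem 1.4]. For bounded $\nu$, the last two terms are $O(\max_i y_i^2)$. Together with (7) for large $\nu$, this gives the classical formula $p=e^{-\nu/2-\nu^2/4}+o(1)$ whenever $\max d_i=o(\sqrt M)$.

### 3.2. The rate in (a) is optimal

Let $m$ be even. Take one vertex of degree $m$ and $m^2-m$ vertices of degree 1. Then $M=m^2$, $\nu=1-1/m$ and $F(y)=e^{-\nu/2}$. The multigraph is simple exactly when the first vertex has no loop. Pairing its half-edges one at a time gives

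$$
p=\prod_{j=1}^m\frac{M-(m+j-1)}{M-(2j-1)} .
$$

Expanding the logarithms,

$$
\begin{aligned}
\log p&=-\sum_{j=1}^m\frac{m-j}{M}-\sum_{j=1}^m\frac{(m+j-1)^2-(2j-1)^2}{2M^2}+O(m^{-2})\\
&=-\frac\nu2-\frac1{2m}+O(m^{-2}).
\end{aligned}
$$

Hence $F(y)-p\sim\frac12e^{-1/2}M^{-1/2}$ as $m\to\infty$.

### 3.3. The joint law of all loops and multiple edges

Following Gao and Wormald [6], the *signature* of a multigraph records the number of loops at each vertex and the number of edges between each pair of distinct vertices, except that for distinct vertices it does not distinguish 0 edges from 1.

As in [8], let $\widehat G$ be the multigraph with $\mathrm{Po}(y_i^2/2)$ loops at $i$ and $\mathrm{Po}(y_iy_j)$ edges between $i$ and $j$, all these numbers being independent.

**Theorem 3.** *If $B\ge1$ and $\|y\|\le B$, then the total variation distance between the signatures of $G^*$ and $\widehat G$ is at most $C'(B)M^{-1/2}$, where $C'(B)$ depends only on $B$.*

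*Proof.* Put $t_{ii}=x_i^2/2$, and $t_{ij}=x_ix_j$ for $i<j$, so that $\sum_{i\le j}t_{ij}=s^2/2$. A signature $\sigma$ prescribes a set $S_{ij}$ of allowed multiplicities for each $i\le j$. For $i=j$ this set is a singleton. For $i<j$ it is either $\{0,1\}$ or $\{m\}$ with $m\ge2$. Define

$$
F_\sigma(x)=\prod_{i\le j}\Bigl(e^{-t_{ij}}\sum_{m\in S_{ij}}\frac{t_{ij}^m}{m!}\Bigr)=\sum_a c_{\sigma,a}x^a .
$$

No factor with $i<j$ has a term linear in $t_{ij}$, so only admissible $a$ occur. The probability that $\widehat G$ has signature $\sigma$ is $F_\sigma(y)=\sum_a c_{\sigma,a}y^a$.

A multigraph with degrees $d$ and multiplicities $m_{ij}$ arises from $d!\big/\bigl(\prod_i2^{m_{ii}}\prod_{i\le j}m_{ij}!\bigr)$ pairings. So, as in (3), the probability that $G^*$ has signature $\sigma$ is

$$
\frac{d!}{(M-1)!!}\,[x^d]\,F_\sigma(x)e^{s^2/2}=\sum_a c_{\sigma,a}w_a .
$$

The total variation distance is therefore at most $\sum_a\gamma_a|w_a-y^a|$, where $\gamma_a=\sum_\sigma|c_{\sigma,a}|$.

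To bound $\sum_a\gamma_ax^a$, replace the coefficients in each factor of $F_\sigma$ by their absolute values, and sum over the choices of $S_{ij}$. Writing $t=t_{ij}\ge0$, a factor with $i=j$ contributes $e^{2t}$. A factor with $i<j$ contributes at most

$$
(1+t^2e^t)+e^t(e^t-1-t)\le1+2t^2e^{2t}.
$$

Thus $\sum_a\gamma_ax^a\le\exp\bigl(R^2+2R^4e^{2R^2}\bigr)$ whenever $x\ge0$ and $\|x\|\le R$. Lemma 2 completes the proof. ∎

The total number of loops and pairs of parallel edges is a function of the signature. So Theorem 3 contains, with a rate, the total variation approximation of this number proved in [8].
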